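\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[An elementary proof of a trace class theorem]
{An elementary proof of the trace class theorem for functions of
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
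Frank and Pushnitski proved that $f(-\Delta+V)-f(-\Delta)$ is trace class
when $f$ belongs to the Besov class $B^1_{1,1}$ and has compact support in
$(0,\infty)$, and $V$ satisfies certain $L^p$ conditions. We give a short,
self-contained proof of this theorem in all dimensions, under slightly weaker
assumptions. It uses neither the limiting absorption principle for
$-\Delta+V$ nor the absence of positive eigenvalues. The main point is that a
failure of the limiting absorption principle could affect only a bounded
number of singular values, and for these the trivial resolvent bound is good
enough.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setting of the problem}

Let
$$
H_0=-\Delta,\qquad H=-\Delta+V\qquad\text{in } L^2(\R^d),
$$
where $V$ is real-valued and $H$ is defined as a form sum. The subject of this
note is the inclusion
\begin{equation}\label{eq:goal}
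f(H)-f(H_0)\in\Sch_1
\end{equation}
for functions $f$ of low regularity. The model example is
\begin{equation}\label{eq:model}
f_{\gamma,a}(\lambda)=\bigl(\max\{a-\lambda,0\}\bigr)^\gamma,
\qquad \gamma>0,\quad a>0.
\end{equation}
The case $\gamma=1$ occurs in the Lieb--Thirring inequality at positive
density \cite{FLLS}. Peller's theorem \cite{Pe} on general trace class
perturbations allows singularities of this type only for $\gamma>1$. Frank and
Pushnitski \cite{FP1} discovered that for Schr\"odinger operators every
$\gamma>0$ is allowed.

Their proof rests on the limiting absorption principle for $H$ with $L^p$
potentials. For $d\geq2$ they obtain it from two deep results of harmonic
analysis: the resolvent estimates of Ionescu and Schlag \cite{IS} and the
theorem of Koch and Tataru \cite{KT} on the absence of positive eigenvalues.
For $d=1$ they use Jost solutions. The proof also calls on Dynkin's description
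of Besov classes \cite{Dy} and, for $d\geq4$, on a theorem of Reed and Simon
\cite{RS} about powers of resolvents. Our aim is to show that none of these
tools is needed.

\subsection{Main results}

Let $\ell^1(L^2)$ be the space of functions $v$ on $\R^d$ with
$$
\norm{v}_{\ell^1(L^2)}=\sum_{n\in\Z^d}\norm{v}_{L^2(n+(-1/2,1/2)^d)}<\infty;
$$
it is contained in $L^1\cap L^2$. The Besov class $B^1_{1,1}(\R)$ is defined
in Section~\ref{sec:besov}. Here is the main theorem of \cite{FP1}
(Theorem~1.2 there).

\begin{theorem}[Frank--Pushnitski]\label{thm:FP}
Suppose that
\begin{align*}
&V\in L^1(\R) &&\text{for } d=1,\\
&V\in L^1(\R^2)\cap L^p(\R^2)\text{ with some }p>1 &&\text{for } d=2,\\
&V\in L^1(\R^3)\cap L^{3/2}(\R^3) &&\text{for } d=3,\\
&V\in \ell^1(L^2)\cap L^{d/2}(\R^d) &&\text{for } d\geq4.
\end{align*}
Then \eqref{eq:goal} holds for every $f\in B^1_{1,1}(\R)$ with compact support
in $(0,\infty)$, and for every function $f_{\gamma,a}$ in \eqref{eq:model}.
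\end{theorem}

We shall prove the following slightly more general statement, which treats the
two kinds of functions at once.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $V\in L^1(\R^d)$, and suppose that $\abs{V}$ is
infinitesimally form bounded with respect to $-\Delta$. If $d\geq4$, suppose
also that $V\in\ell^1(L^2)$. Then \eqref{eq:goal} holds for every compactly
supported $f\in B^1_{1,1}(\R)$ which is $C^2$ in a neighbourhood of the origin.
\end{theorem}

\subsection{Key ideas of the proof}

We keep the starting point of \cite{FP1}. One writes $f(H)-f(H_0)$ as an
integral of the resolvent difference $R(z)-R_0(z)$, and then needs a trace norm
bound of order $1/\im z$ for this difference, suitably localised in energy.
With $W=\abs{V}^{1/2}$ and $U=W\sgn V$ one has
$$
R(z)-R_0(z)=-R_0(z)W\,(I+K(z))^{-1}\,UR_0(z),\qquad K(z)=UR_0(z)W.
$$
After localisation, each outer factor has Hilbert--Schmidt norm
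$O((\im z)^{-1/2})$. The hard part of \cite{FP1} amounts to a bound on
$(I+K(z))^{-1}$ which is uniform up to the real axis. We avoid it by two
observations.

\begin{enumerate}
\item It suffices to invert $I+K(z)$ \emph{up to an operator of bounded rank}.
Indeed, every singular value of $R(z)-R_0(z)$ is at most $2/\im z$, which is
already the required order. So an error of rank $N$ costs at most $2N/\im z$ in
the trace norm, whatever the size of that error.

\item For $V\in L^1$, the operator $K(z)$ is the sum of an operator of small
norm and an operator of bounded Hilbert--Schmidt norm. To see this we cut off
the momentum in $d-1$ of the $d$ directions. In the remaining direction the
free resolvent is one-dimensional, and its kernel is bounded.
\end{enumerate}

A geometric series then removes the cut-off. The representation of $f$ that we
use is an explicit formula in terms of its second differences.

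\subsection{Connection to earlier work}

Frank and Pushnitski later gave another approach \cite{FP2,FP3}, based on
double operator integrals and Hankel operators. It covers all Schatten classes,
but for Schr\"odinger operators it is carried out under pointwise decay of $V$,
and it again uses the limiting absorption principle for $H$.

The individual devices below have classical sources. Splitting a compact
operator into a finite rank part and a small part is Schmidt's method for
Fredholm equations. Lemma~\ref{lem:key} is in the spirit of the bounds on the
scattering matrix and on the spectral shift function in terms of the free
resolvent alone, due to Sobolev and Yafaev \cite{SY} and to Sobolev \cite{So};
see also \cite[Appendix~B]{Ge}. Reduction to the one-dimensional resolvent by a
partial Fourier transform is familiar from Agmon's work \cite{Ag}.
Lemma~\ref{lem:rep} is an instance of Calder\'on's reproducing formula
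\cite{Ca}. Lemma~\ref{lem:high} is a version of the Davis--Kahan $\sin\theta$
argument \cite{DK}; a similar series is used for the off-diagonal terms in
\cite[Section~3]{FP3}. Lemma~\ref{lem:BS} is due to Birman and Solomyak. All
these lemmas are proved here.

\subsection{Notation}

We set $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$. Points of the upper
half-plane $\C_+$ are written as $z=x+iy$, and boldface $\x$, $\p$ denote points
of $\R^d$. The trace class and the Hilbert--Schmidt class are $\Sch_1$ and
$\Sch_2$, and $\norm{\cdot}$ is the operator norm. For a bounded operator $X$ we
put $\im X=(X-X^*)/2i$. Constants $C$ never depend on $z$.

The multiplication operators $W=\abs{V}^{1/2}$ and $U=W\sgn V$ are bounded from
the Sobolev space $\mathcal H^1$ to $L^2$, and from $L^2$ to $\mathcal H^{-1}$.
Both resolvents are bounded from $\mathcal H^{-1}$ to $\mathcal H^1$. Products
such as $UR(z)W$ are understood in this sense, and so are the resolvent
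identities
\begin{equation}\label{eq:res}
R(z)-R_0(z)=-R_0(z)WUR(z)=-R(z)WUR_0(z).
\end{equation}

\section{An integral representation for Besov functions}\label{sec:besov}

For $y>0$ let
$$
\delta_yf(x)=2f(x)-f(x+y)-f(x-y).
$$
By definition, a function $f\in L^1(\R)$ belongs to $B^1_{1,1}(\R)$ if
\begin{equation}\label{eq:besov}
\int_{\C_+}\abs{\delta_yf(x)}\,\frac{dx\,dy}{y^2}<\infty .
\end{equation}
Such a function has a continuous representative, as the next proof shows, and
we always work with that representative.

\begin{lemma}\label{lem:rep}
If $f\in B^1_{1,1}(\R)$, then
\begin{equation}\label{eq:rep}
f(\lambda)=\frac1{\pi\log2}\int_{\C_+}\frac{\delta_yf(x)}{y}\,
\im\frac1{\lambda-z}\,dx\,dy,\qquad\lambda\in\R.
\end{equation}
\end{lemma}

\begin{proof}
We have $0<\im(\lambda-z)^{-1}\leq1/y$. By \eqref{eq:besov}, the right side of
\eqref{eq:rep} is therefore a bounded continuous function of $\lambda$. It is
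the uniform limit, as $\tau\to\infty$, of the functions $f_\tau\in L^1(\R)$
obtained by restricting the integration to $y<\tau$. The function
$\pi^{-1}\im(\lambda-iy)^{-1}$ is the Poisson kernel, and convolution with it
multiplies the Fourier transform by $e^{-y\abs{\xi}}$. Hence
$$
\widehat{f_\tau}(\xi)=\frac{\widehat f(\xi)}{\log2}
\int_0^\tau e^{-y\abs{\xi}}\,(2-2\cos y\xi)\,\frac{dy}{y}.
$$
For $\xi\neq0$ the last integral increases to
$\int_0^\infty e^{-s}(2-2\cos s)s^{-1}ds=\log2$. By dominated convergence,
$f_\tau\to f$ as tempered distributions.
\end{proof}

\section{Proof of Theorems \ref{thm:FP} and \ref{thm:main}}

\subsection{Three operator bounds}\label{sec:bounds}

In this subsection $V$ is as in Theorem~\ref{thm:main} and $b>0$ is fixed.
Choose $E>0$ such that
\begin{equation}\label{eq:form}
\abs{V}\leq\tfrac1{12}(H_0+E)
\end{equation}
in the sense of forms. Write $\p=(p_1,\p')\in\R\times\R^{d-1}$ and introduce a
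slab and the corresponding projections,
$$
\Sigma=\{\p:\abs{\p'}^2\leq2b+E\},\qquad
P=\one_\Sigma(-i\nabla),\qquad P^\perp=I-P.
$$
For $d=1$ this means that $\Sigma=\R$ and $P=I$. The projection $P$ commutes
with $H_0$, and
\begin{equation}\label{eq:gap}
H_0\geq2b+E\qquad\text{on the range of }P^\perp.
\end{equation}

The first lemma involves only the free resolvent.

\begin{lemma}\label{lem:free}
There is $C>0$ such that, with $m(z)=C(1+\abs{z}^{-1/2})$,
\begin{equation}\label{eq:low}
\norm{UPR_0(z)W}_{\Sch_2}\leq m(z),\qquad
\norm{WR_0(z)P}_{\Sch_2}^2=\norm{PR_0(z)W}_{\Sch_2}^2\leq\frac{m(z)}{y}
\end{equation}
for all $z\in\C_+$. If in addition $x\leq b+y$, then
\begin{equation}\label{eq:small}
\norm{UP^\perp R_0(z)W}\leq\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $PR_0(z)$ is convolution with
$$
g_z(\x)=(2\pi)^{-d}\int_\Sigma\frac{e^{i\p\cdot\x}}{\abs{\p}^2-z}\,d\p ,
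$$
where the integral converges absolutely. We integrate first in $p_1$, using
$$
\int_\R\frac{e^{ip_1x_1}}{p_1^2+k^2}\,dp_1=\frac{\pi}{k}\,e^{-k\abs{x_1}},
\qquad k^2=\abs{\p'}^2-z,\quad \re k>0 .
$$
Put $s=\abs{z}^{1/2}$. For $d=1$ we get $\abs{g_z}\leq1/(2s)$. For $d\geq2$ we
note that $\abs{k}^2\geq\bigl|\abs{\p'}^2-s^2\bigr|\geq s\bigl|\abs{\p'}-s\bigr|$
and pass to polar coordinates in $\p'$:
$$
\abs{g_z(\x)}\leq C\int_{\abs{\p'}^2\leq2b+E}\frac{d\p'}{\abs{k}}
\leq \frac{C}{s^{1/2}}\int_0^{\sqrt{2b+E}}\frac{dr}{\abs{r-s}^{1/2}}
\leq\frac{C}{s^{1/2}} .
$$
In both cases $\norm{V}_{L^1}\sup\abs{g_z}\leq m(z)$, for a suitable constant
in the definition of $m$. This gives the first bound in \eqref{eq:low}, since
$UPR_0(z)W$ has the kernel $U(\x)g_z(\x-\x')W(\x')$. The two squared norms in
the second bound are both equal to
$$
\frac{\norm{V}_{L^1}}{(2\pi)^d}\int_\Sigma\frac{d\p}{\bigl|\abs{\p}^2-z\bigr|^2}
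=\norm{V}_{L^1}\frac{\im g_z(0)}{y}\leq\frac{m(z)}{y}.
$$

Now let $x\leq b+y$. For $t\geq2b+E$ we have
$$
\sqrt2\,\abs{t-z}\geq t-x+y\geq t-b\geq\tfrac12(t+E).
$$
So $\norm{P^\perp(H_0+E)R_0(z)}\leq2\sqrt2<3$ by \eqref{eq:gap}. As
$\norm{W(H_0+E)^{-1/2}}^2\leq\frac1{12}$ by \eqref{eq:form}, we obtain
\eqref{eq:small}.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
There is $C>0$ such that for all $z\in\C_+$ with $x\leq b+y$,
$$
\norm{P(R(z)-R_0(z))P}_{\Sch_1}\leq\frac{C}{y}\Bigl(1+\frac1{\abs{z}}\Bigr).
$$
\end{lemma}

\begin{proof}
We fix $z$ and drop it from the notation. Put $D=P(R-R_0)P$, $Y=URP$ and
$K=UR_0W$. By \eqref{eq:res},
\begin{equation}\label{eq:Y}
D=-PR_0W\,Y,\qquad (I+K)Y=UR_0P .
\end{equation}
By \eqref{eq:low}, at most $16m^2$ singular values of $UPR_0W$ exceed
$\frac14$. Let $F$ be the corresponding part of its singular value expansion.
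Together with \eqref{eq:small}, this gives
$$
K=F+S,\qquad \rank F\leq16m^2,\qquad\norm{S}\leq\tfrac12 .
$$
The second identity in \eqref{eq:Y} becomes $Y=(I+S)^{-1}(UR_0P-FY)$.
Substituting this into the first, we find that
$$
D=T+G,\qquad T=-PR_0W(I+S)^{-1}UR_0P,\qquad\rank G\leq16m^2 .
$$
By \eqref{eq:low}, $\norm{T}_{\Sch_1}\leq2m/y$. If $\Pi$ is the orthogonal
projection onto the range of $G$, then $D=\Pi D+(I-\Pi)T$. Since $H$ and $H_0$
are self-adjoint, $\norm{D}\leq2/y$. Therefore
$$
\norm{D}_{\Sch_1}\leq\norm{D}\rank\Pi+\norm{T}_{\Sch_1}
\leq\frac{32m^2+2m}{y}.
$$
It remains to insert the definition of $m$.
\end{proof}

The third lemma allows us to remove the projections $P$. For $d\geq4$ it uses
the following classical fact (see \cite{BS} or \cite[Theorem~4.5]{Si}), whose
short proof is given in Subsection~\ref{sec:BS}.

\begin{lemma}[Birman--Solomyak]\label{lem:BS}
If $v,h\in\ell^1(L^2)$, then $v(\x)h(-i\nabla)\in\Sch_1$.
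\end{lemma}

\begin{lemma}\label{lem:high}
Let $Q=\one_{(-\infty,b]}(H)$. Then $P^\perp Q\in\Sch_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:form}, $H+E\geq\frac{11}{12}(H_0+E)$. So $A=R(-E)$ and
$A_0=R_0(-E)$ satisfy $0\leq A\leq\frac{12}{11}A_0$.

We first check that $P^\perp AP=P^\perp(A-A_0)P$ is trace class. For $d\leq3$
the function $(\abs{\p}^2+E)^{-1}$ is square integrable, so $WA_0\in\Sch_2$,
and \eqref{eq:res} gives
$$
A-A_0=-A_0W(I-UAW)UA_0\in\Sch_1 .
$$
For $d\geq4$ we write $(A-A_0)P=-AVA_0P$ and apply Lemma~\ref{lem:BS} with
$v=V$ and $h(\p)=\one_\Sigma(\p)(\abs{\p}^2+E)^{-1}$. This $h$ belongs to
$\ell^1(L^2)$ because $\p'$ is bounded on $\Sigma$.

Now put $B=(H+E)Q$ and $M=P^\perp AP^\perp$. Then $\norm{B}\leq b+E$, while
\eqref{eq:gap} gives $\norm{M}\leq\frac6{11}(b+E)^{-1}$. From $Q=AB$ and $B=QB$
we get
$$
P^\perp Q=P^\perp A(P^\perp+P)B=M\,(P^\perp Q)\,B+(P^\perp AP)B .
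$$
Since $\norm{M}\norm{B}<1$, iteration yields
$$
P^\perp Q=\sum_{n=0}^\infty M^n(P^\perp AP)B^{n+1},
$$
and this series converges in $\Sch_1$.
\end{proof}

\subsection{Proof of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $b>0$ such that $f$ vanishes on $(b,\infty)$, and let $P$ and $Q$ be as
in Subsection~\ref{sec:bounds}. By \eqref{eq:gap}, $f(H_0)=Pf(H_0)P$. Hence
$$
f(H)-f(H_0)=P\bigl(f(H)-f(H_0)\bigr)P+P^\perp f(H)+Pf(H)P^\perp .
$$
Since $f(H)=Qf(H)Q$, the last two terms are trace class by
Lemma~\ref{lem:high}. By Lemma~\ref{lem:rep} and the spectral theorem, the
first term equals
\begin{equation}\label{eq:int}
\frac1{\pi\log2}\int_{\C_+}\frac{\delta_yf(x)}{y}\,
\im\bigl[P(R(z)-R_0(z))P\bigr]\,dx\,dy .
\end{equation}
The integrand vanishes unless $x\leq b+y$. So by Lemma~\ref{lem:key} the trace
norm of \eqref{eq:int} is at most
$$
C\int_{\C_+}\frac{\abs{\delta_yf(x)}}{y^2}\Bigl(1+\frac1{\abs{z}}\Bigr)\,dx\,dy .
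$$
Away from $z=0$ this integral converges by \eqref{eq:besov}. Near $z=0$ we have
$\abs{\delta_yf(x)}\leq Cy^2$, because $f$ is $C^2$ near the origin, and
$1/\abs{z}$ is locally integrable in the plane. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FP}]
Let $q=1$ for $d=1$, $q=p$ for $d=2$ (we may take $p<\infty$), and $q=d/2$ for
$d\geq3$. By the H\"older and Sobolev inequalities,
$$
\int_{\R^d}\abs{v}\abs{u}^2\,d\x\leq C\norm{v}_{L^q}\norm{u}^2_{\mathcal H^1}.
$$
The potential $V$ is the sum of a bounded function and a function of
arbitrarily small $L^q$ norm. Hence $\abs{V}$ is infinitesimally form bounded,
and Theorem~\ref{thm:main} applies. This settles the case where $f$ has compact
support in $(0,\infty)$.

For the function $f_{\gamma,a}$, take $\theta\in C^\infty(\R)$ which vanishes
near $-\infty$ and equals $1$ on the spectra of $H$ and $H_0$. We may replace
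$f_{\gamma,a}$ by $f=\theta f_{\gamma,a}$, which has compact support and is
smooth except at the point $a>0$. It remains to verify \eqref{eq:besov}. With
$\beta=\min\{\gamma,\frac12\}$ we have
$$
\abs{f(x)}\leq C\abs{x-a}^\beta,\qquad
\abs{f''(x)}\leq C\abs{x-a}^{\beta-2},\qquad x\neq a.
$$
Thus $\abs{\delta_yf(x)}\leq Cy^\beta$ for $\abs{x-a}\leq2y$, and
$\abs{\delta_yf(x)}\leq Cy^2\abs{x-a}^{\beta-2}$ for $\abs{x-a}>2y$.
Integration in $x$ gives $\norm{\delta_yf}_{L^1}\leq Cy^{1+\beta}$. We use this
bound for $y\leq1$ and the bound $\norm{\delta_yf}_{L^1}\leq4\norm{f}_{L^1}$ for
$y>1$, and \eqref{eq:besov} follows.
\end{proof}

\begin{remark}
For $d\geq3$ the condition on $f$ near the origin in Theorem~\ref{thm:main} can
be dropped. In this case the substitution $t=\abs{\p'}^2$ in the proof of
Lemma~\ref{lem:free} gives
$\abs{g_z}\leq C\int_0^{2b+E}\abs{t-x}^{-1/2}dt\leq C$. So $m(z)$ can be taken
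constant, and the term $1/\abs{z}$ disappears from Lemma~\ref{lem:key}.
\end{remark}

\subsection{Proof of Lemma \ref{lem:BS}}\label{sec:BS}

Up to a Fourier transform and a constant factor, the operator in question has
the kernel $v(\x)e^{i\x\cdot\p}h(\p)$. Suppose first that $v$ and $h$ are
supported in the unit cubes centred at $n$ and $n'$. Absorbing unimodular
factors into $v$ and $h$, we may replace $e^{i\x\cdot\p}$ by
$$
e^{i(\x-n)\cdot(\p-n')}
=\sum_{\alpha}\frac{i^{\abs{\alpha}}}{\alpha!}\,(\x-n)^\alpha(\p-n')^\alpha ,
$$
where the sum is over multi-indices. This expands the kernel into a series of
rank one kernels, whose norms add up to at most
$$
\sum_\alpha\frac{4^{-\abs{\alpha}}}{\alpha!}\,\norm{v}_{L^2}\norm{h}_{L^2}
=e^{d/4}\norm{v}_{L^2}\norm{h}_{L^2}.
$$
In the general case we sum over $n,n'\in\Z^d$ and find that the trace norm is
at most $e^{d/4}\norm{v}_{\ell^1(L^2)}\norm{h}_{\ell^1(L^2)}$. \qed

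\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Spectral properties of Schr\"odinger operators and
scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975),
151--218.

\bibitem{BS} M.~Sh.~Birman and M.~Z.~Solomyak, \emph{Estimates of singular
numbers of integral operators}, Russian Math. Surveys \textbf{32} (1977), no.~1,
15--89.

\bibitem{Ca} A.~P.~Calder\'on, \emph{Intermediate spaces and interpolation, the
complex method}, Studia Math. \textbf{24} (1964), 113--190.

\bibitem{DK} C.~Davis and W.~M.~Kahan, \emph{The rotation of eigenvectors by a
perturbation. III}, SIAM J. Numer. Anal. \textbf{7} (1970), 1--46.

\bibitem{Dy} E.~M.~Dynkin, \emph{Constructive characterization of S.~L.~Sobolev
and O.~V.~Besov classes}, Trudy Mat. Inst. Steklov. \textbf{155} (1981), 41--76.

\bibitem{FLLS} R.~L.~Frank, M.~Lewin, E.~H.~Lieb and R.~Seiringer, \emph{A
positive density analogue of the Lieb--Thirring inequality}, Duke Math. J.
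\textbf{162} (2013), 435--495.

\bibitem{FP1} R.~L.~Frank and A.~Pushnitski, \emph{Trace class conditions for
functions of Schr\"odinger operators}, Comm. Math. Phys. \textbf{335} (2015),
477--496; arXiv:1402.0763.

\bibitem{FP2} R.~L.~Frank and A.~Pushnitski, \emph{Kato smoothness and functions
of perturbed self-adjoint operators}, Adv. Math. \textbf{351} (2019), 343--387;
arXiv:1901.04731.

\bibitem{FP3} R.~L.~Frank and A.~Pushnitski, \emph{Schatten class conditions for
functions of Schr\"odinger operators}, Ann. Henri Poincar\'e \textbf{20} (2019),
3543--3562; arXiv:1901.05789.

\bibitem{Ge} M.~Gebert, \emph{A lower Wegner estimate and bounds on the spectral
shift function for continuum random Schr\"odinger operators}, arXiv:1807.10060.

\bibitem{IS} A.~D.~Ionescu and W.~Schlag, \emph{Agmon--Kato--Kuroda theorems for
a large class of perturbations}, Duke Math. J. \textbf{131} (2006), 397--440.

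\bibitem{KT} H.~Koch and D.~Tataru, \emph{Carleman estimates and absence of
embedded eigenvalues}, Comm. Math. Phys. \textbf{267} (2006), 419--449.

\bibitem{Pe} V.~V.~Peller, \emph{Hankel operators in the perturbation theory of
unbounded self-adjoint operators}, in: Analysis and partial differential
equations, Dekker, New York, 1990, 529--544.

\bibitem{RS} M.~Reed and B.~Simon, \emph{The scattering of classical waves from
inhomogeneous media}, Math. Z. \textbf{155} (1977), 163--180.

\bibitem{Si} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{So} A.~V.~Sobolev, \emph{Efficient bounds for the spectral shift
function}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{58} (1993), 55--83.

\bibitem{SY} A.~V.~Sobolev and D.~R.~Yafaev, \emph{On the quasi-classical limit
of the total scattering cross-section in nonrelativistic quantum mechanics},
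Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{44} (1986), 195--210.

\end{thebibliography}

\end{document}
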